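\documentclass[11pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{A short proof for the gonality sequence of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gonality sequence, complete graphs, metric graphs, plane curves}
\subjclass[2010]{14T05, 14H51, 05C99}

\begin{document}

\begin{abstract}
Cools and Panizzut proved that the complete graph $K_d$ and a smooth plane curve of degree $d$ have the same gonality sequence. We give a short proof that starts from the definition of the rank and quotes no other result. The lower bound comes from minimizing a sum of squares and counting signs. The method extends to complete metric graphs, where it gives the same sequence for every choice of edge lengths.
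\end{abstract}

\maketitle

\section{Introduction}

In the theory of Baker and Norine \cite{BN}, a divisor on a graph has a degree and a rank, just as on an algebraic curve. The {\sl gonality sequence} $(\gamma_r)_{r\geq 1}$ of the graph records the least degree $\gamma_r$ of a divisor of rank $r$. Throughout, $K_d$ is the complete graph on $d\geq 2$ vertices and $g=\frac{(d-1)(d-2)}{2}$ is its genus. Our aim is a simple proof of the following theorem of Cools and Panizzut \cite{CP}.

\begin{thm}\label{main}
The graph $K_d$ has gonality sequence
\[
\gamma_r=\begin{cases} kd-h & \text{if } r<g,\\ g+r & \text{if } r\geq g,\end{cases}
\]
where in the first case we write $r=\frac{k(k+3)}{2}-h$ with $1\leq k\leq d-3$ and $0\leq h\leq k$, which is possible in exactly one way.
\end{thm}

After the preliminaries in Section \ref{prelim}, we obtain the upper bound in Section \ref{upper}, by an induction on $k$. In Section \ref{lower} we show that it is sharp. For this we write a divisor class as $\nu+\alpha$, where $\nu$ has coefficients $-1,0,\dots,d-2$ and the coefficients of $\alpha$ skip no integer. If the rank is large, then many coefficients of $\alpha$ are positive. Few are then negative, and these few are small in absolute value, so the degree is large.

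Cools and Panizzut also proved the formula for the complete metric graph with edges of length one. We recover this in Section \ref{metric}. In Section \ref{arbitrary} we remove the condition on the lengths, which settles the problem left open in \cite[Section 6]{CP}. These two sections use the description of non-effective divisors by Mikhalkin and Zharkov \cite{MZ}, and are not needed for Theorem \ref{main}.

\medskip

The numbers in Theorem \ref{main} come from geometry. Ciliberto \cite{Cil} and Hartshorne \cite{Har} showed that they form the gonality sequence of a smooth plane curve of degree $d$. Such a curve degenerates to $d$ general lines, whose dual graph is $K_d$, and Baker's specialization lemma \cite{Bak} compares the ranks on the two sides.

The proof in \cite{CP} takes the upper bound from the rank algorithm of Cori and Le Borgne \cite{CLB}. For the lower bound it attaches to a reduced divisor a sequence with $\alpha_{i+1}\geq\alpha_i-1$, and bounds the smaller of two rank estimates by comparison with a two-parameter family of extremal sequences, in three cases. Our $\alpha$ is a variant of that sequence with a term for each of the $d$ vertices.

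The closest later work is by Aono, Burkholder, Craig, Dikobe, Jensen and Norris \cite{ABC}. They compute the splitting type of every divisor on $K_d$, an invariant that refines rank and degree and that Larson and Vemulapalli \cite{LV} had studied for plane curves. They show that its entries skip no integer, and our Lemma \ref{gapfree} is in substance contained in their Proposition 1.2 and the proof of their Corollary 1.4. Their computation rests on reduced divisors, the rank formula of \cite{CLB}, the Riemann--Roch theorem and an induction with four cases. The proof of Theorem \ref{main} below needs none of these, because it never computes a rank exactly: the elementary inequality of Lemma \ref{nu} and the count in Proposition \ref{sharp} are enough.

\section{Linear systems and non-effective divisors}\label{prelim}

Let $V$ be the vertex set of $K_d$.

\begin{defi}
A {\sl divisor} is a sum $D=\sum_{v\in V}D(v)\,(v)$ with integer coefficients. Its {\sl degree} is $\deg D=\sum_v D(v)$, and it is {\sl effective}, written $D\geq0$, if no coefficient is negative. We write $D=D^+-D^-$, where $D^+$ and $D^-$ are effective with disjoint supports.

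A function $f\colon V\to\mathbb Z$ defines the divisor $\dv(f)$ of degree zero with coefficient $\sum_{w\neq v}(f(v)-f(w))$ at $v$. Two divisors are {\sl equivalent}, written $D\sim D'$, if they differ by some $\dv(f)$. The {\sl linear system} $|D|$ consists of the effective divisors equivalent to $D$. The {\sl rank} of $D$ is
\[
\rk(D)=\min\{\deg E \;:\; E\geq 0,\ |D-E|=\emptyset\}-1 .
\]
\end{defi}

Subtracting a vertex lowers the rank by at most one. Hence $\gamma_r$ is also the least degree of a divisor of rank at least $r$, and
\begin{equation}\label{step}
\gamma_{r+1}\geq\gamma_r+1\qquad\text{for all } r\geq 0,
\end{equation}
where $\gamma_0=0$. We put $T_k=\frac{k(k+1)}{2}$, so that $g=T_{d-2}$, and $H=\sum_{v\in V}(v)$. Taking for $f$ the indicator function of a vertex gives
\begin{equation}\label{fire}
d\,(v)\sim H\qquad\text{for all } v\in V.
\end{equation}

The next lemma is due to Baker and Norine \cite{BN}. We include its proof.

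\begin{lem}\label{nu}
For an ordering $v_1,\dots,v_d$ of $V$, let $\nu=\sum_{i=1}^d(i-2)(v_i)$. Then $\deg\nu=g-1$ and $|\nu|=\emptyset$. If $D\sim\nu+\alpha$, then $\rk(D)<\deg\alpha^+$.
\end{lem}

\begin{proof}
The degree is $T_{d-2}-1$. Given $f\colon V\to\mathbb Z$, let $v_j$ be the first vertex at which $f$ is minimal. The coefficient of $\dv(f)$ at $v_j$ is at most $-(j-1)$, so that of $\nu+\dv(f)$ is negative. Thus $|\nu|=\emptyset$. Since $D-\alpha^+\sim\nu-\alpha^-$, also $|D-\alpha^+|=\emptyset$.
\end{proof}

\section{The upper bound}\label{upper}

For $k\geq 0$ put $\rho_k=\sum_{i=1}^k\min\{i+1,d\}$. Then
\begin{equation}\label{rho}
\rho_k=\frac{k(k+3)}{2}\ \text{ if } k\leq d-1,\qquad \rho_k=kd-g\ \text{ if } k\geq d-2.
\end{equation}
The following induction imitates the classical device of splitting off a line from a plane curve.

\begin{prop}\label{exist}
For every $k\geq0$ we have $\rk(kH)\geq\rho_k$.
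\end{prop}

\begin{proof}
This is clear for $k=0$. Let $k\geq 1$ and let $E$ be effective of degree at most $\rho_k$. We must show that $|kH-E|\neq\emptyset$, so we may assume that $E(v)\geq k+1$ for some $v$. With $m=\min\{k+1,d\}$, the divisor $E'=E-m(v)$ is effective of degree at most $\rho_{k-1}$. By \eqref{fire},
\[
kH-E\sim\big((k-1)H-E'\big)+(d-m)(v),
\]
and by induction the right-hand side is equivalent to an effective divisor.
\end{proof}

\section{Sharpness of the bound}\label{lower}

We call a divisor $\alpha$ {\sl gap-free} if $\{\alpha(v):v\in V\}$ is a set of consecutive integers.

\begin{lem}\label{gapfree}
Every divisor $D$ is equivalent to $\nu+\alpha$, where $\nu$ is the divisor of Lemma \ref{nu} for some ordering of $V$ and $\alpha$ is gap-free.
\end{lem}

\begin{proof}
Choose $D$ in its class so that $\sum_v D(v)^2$ is minimal. Then $D(u)-D(w)\leq d$ for all $u,w$. Indeed, $D-d(u)+d(w)\sim D$ by \eqref{fire}, and this move changes the sum by $2d\,(d-D(u)+D(w))$.

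Order the vertices so that $D(v_1)\leq\dots\leq D(v_d)$, and let $\alpha=D-\nu$. Its coefficients $\alpha_i=D(v_i)-(i-2)$ satisfy
\[
\alpha_{i+1}\geq\alpha_i-1\quad(1\leq i<d),\qquad \alpha_1\geq\alpha_d-1,
\]
where the last inequality is $D(v_d)-D(v_1)\leq d$. Read cyclically, the sequence never drops by more than one. On the way from its maximum to its minimum it therefore takes every intermediate value.
\end{proof}

\begin{exam}
On $K_5$, the divisor $D=7(v_5)$ is equivalent to the one with coefficients $(1,1,1,1,3)$. Subtracting $\nu=(-1,0,1,2,3)$ leaves $\alpha=(2,1,0,-1,0)$, so $\rk(D)<3$. The next proposition shows that this bound holds for all divisors of degree $7$.
\end{exam}

\begin{prop}\label{sharp}
Let $0\leq k\leq d-2$. If $\rk(D)\geq T_k$, then $\deg D\geq k(d-1)$.
\end{prop}

\begin{proof}
Write $D\sim\nu+\alpha$ as in Lemma \ref{gapfree}. By Lemma \ref{nu} we have $\deg\alpha^+\geq T_k+1$. Put $l=d-2-k$. We claim that $\deg\alpha^-\leq T_l$.

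We may assume that $\alpha$ has a negative coefficient. It also has a positive one, so it takes the value $0$. As there are no gaps, the $i$-th smallest positive coefficient is at most $i$. Since $\deg\alpha^+>T_k$, there are at least $k+1$ positive coefficients. Together with the zero, this leaves at most $d-(k+1)-1=l$ negative ones. Their $i$-th smallest absolute value is again at most $i$, which proves the claim.

As $g=T_{k+l}$, we conclude that
\[
\deg D=g-1+\deg\alpha^+-\deg\alpha^-\geq T_{k+l}+T_k-T_l=k(d-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=\frac{k(k+3)}{2}-h$ as in the statement, so that $r=T_k+(k-h)=\rho_k-h$. By \eqref{step} and Propositions \ref{exist} and \ref{sharp},
\[
kd-h\leq\gamma_{T_k}+(k-h)\leq\gamma_r\leq\gamma_{\rho_k}-h\leq kd-h .
\]
Now let $r\geq g$. Proposition \ref{sharp} with $k=d-2$ gives $\gamma_g\geq 2g$, and Proposition \ref{exist} gives $\gamma_{kd-g}\leq kd$ for all $k\geq d-2$. By \eqref{step} the sequence $\gamma_r-r$ is non-decreasing, so it equals $g$ for all $r\geq g$.
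\end{proof}

\section{Metric graphs}\label{metric}

Let $\Gamma$ be the metric graph obtained from $K_d$ by giving each edge $e$ a length $\ell_e>0$. A divisor on $\Gamma$ is a finite integer combination of points of $\Gamma$. For a continuous piecewise linear function $f$ with integer slopes and finitely many pieces, the coefficient of $\dv(f)$ at a point is the sum of the incoming slopes there. Equivalence, rank and $\gamma_r$ are then defined as before, and \eqref{step} still holds.

\begin{thm}\label{mainmetric}
For all edge lengths, the gonality sequence of $\Gamma$ is given by the formula of Theorem \ref{main}.
\end{thm}

It suffices to establish Propositions \ref{exist} and \ref{sharp} on $\Gamma$. If all lengths are one, the former carries over at once, because a divisor on a loopless graph has the same rank on the metric graph with unit lengths \cite[Theorem 1.3]{HKN}. Section \ref{arbitrary} gives a proof for all lengths. Here we treat Proposition \ref{sharp}, with no condition on the lengths.

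A finite set $W$ with $V\subseteq W\subset\Gamma$ cuts $\Gamma$ into segments, which are the edges of a graph $G_W$ on $W$. A total order $<$ on $W$ defines the divisor $\nu_<$, supported on $W$, with
\[
\nu_<(w)=\#\{\text{neighbours $u$ of $w$ in $G_W$ with } u<w\}-1 .
\]
One can add a point to $W$ without changing $\nu_<$, by placing it in the order between the two ends of its segment. We use the following standard fact, in the formulation of \cite[Section 2.1]{HKN}.

\begin{thm}[Lemma 7.8 and Corollary 7.9 in \cite{MZ}]\label{MZ}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\nu_<$ has degree $g-1$, and $|\nu_<|=\emptyset$.
\item[(b)] If $|D|=\emptyset$, then $|\nu_<-D|\neq\emptyset$ for some $W$ and some order $<$.
\end{enumerate}
\end{thm}

\begin{defi}
A {\sl marking} $p$ is a choice of one point $p_e$ on each closed edge $e$ of $K_d$. We draw an {\sl arrow} $u\to w$ if $p_{uw}=w$, and call $p$ {\sl acyclic} if the arrows form no directed cycle. We put $\nu_p=\sum_e(p_e)-H$.
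\end{defi}

If $p$ is acyclic, order $V$ so that all arrows point forward, and list the marked points outside $V$ last. For this order $\nu_p=\nu_<$. Hence $\deg\nu_p=g-1$ and $|\nu_p|=\emptyset$. As in Lemma \ref{nu}, it follows that
\begin{equation}\label{numetric}
\rk(\nu_p+\alpha)<\deg\alpha^+\qquad\text{for every divisor }\alpha .
\end{equation}

The relation \eqref{fire} is no longer available. We replace it by two familiar moves on orientations, pushing across a cut and reversing an edge (compare \cite{Bac}).

\begin{lem}\label{exchange}
Let $p$ be an acyclic marking and let $V=A\sqcup B$ with $A,B\neq\emptyset$. There are $a\in A$, $b\in B$ and an acyclic marking $q$ with $\nu_q\sim\nu_p+(a)-(b)$.
\end{lem}

\begin{proof}
We first arrange that some arrow goes from $A$ to $B$. If none does, then $p_{ab}\neq b$ for all $a\in A$ and $b\in B$. Slide all these points $p_{ab}$ towards $B$ at unit speed, until after a time $t>0$ one of them reaches $B$. This changes $\nu_p$ by $\dv(f)$, where $f$ has slope one along the traversed segments, equals $0$ on their $A$-side and equals $t$ on their $B$-side. The new marking has an arrow from $A$ to $B$. It is acyclic, since it has no arrow from $B$ to $A$ and the arrows within $A$ and within $B$ are unchanged.

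Now order $V$ so that all arrows point forward. Among the arrows from $A$ to $B$, choose one, $a\to b$, whose ends are closest in this order. Any other directed path from $a$ to $b$ would contain an arrow from $A$ to $B$ with closer ends, so there is no such path. Moving $p_{ab}$ from $b$ to $a$ therefore creates no directed cycle, and gives the marking $q$.
\end{proof}

\begin{lem}\label{gapfreemetric}
Every divisor $D$ on $\Gamma$ is equivalent to $\nu_p+\alpha$, where $p$ is an acyclic marking and $\alpha$ is supported on $V$ and gap-free.
\end{lem}

\begin{proof}
We first ignore the gaps; the resulting normal form is as in \cite[Section 3]{HKN}. Order $V$ and identify each edge $e$ with $[0,\ell_e]$, with $0$ at the earlier end. Let $p_e\in(0,\ell_e]$ be congruent to $\sum_{0<x<\ell_e}D(x)\,x$ modulo $\ell_e$. All arrows point forward, so $p$ is acyclic. The coefficients $c_x$ of $D-(p_e)$ at the interior points $x$ of $e$ satisfy $\sum_x c_x x=m\ell_e$ for an integer $m$. The function
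\[
t\mapsto \sum_x c_x\min\{t,x\}-mt
\]
thus vanishes at both ends of $e$, and its divisor has coefficient $c_x$ at $x$. These functions glue to a function $f$ on $\Gamma$ for which $D-\dv(f)-\nu_p$ is supported on $V$.

Among all expressions $D\sim\nu_p+\alpha$ with $p$ acyclic and $\alpha$ supported on $V$, choose one that minimizes $\sum_v\alpha(v)^2$. If $\alpha$ has a gap, let $A$ and $B$ be the sets of vertices with values above and below it. Lemma \ref{exchange} gives $D\sim\nu_q+\alpha-(a)+(b)$ with $\alpha(a)-\alpha(b)\geq2$. This lowers the sum of squares, a contradiction.
\end{proof}

The proof of Proposition \ref{sharp} now applies word for word on $\Gamma$, with Lemma \ref{gapfreemetric} and \eqref{numetric} in place of Lemmas \ref{gapfree} and \ref{nu}.

\section{The upper bound for arbitrary edge lengths}\label{arbitrary}

It remains to bound the rank of $kH$ from below. The proof of Lemma \ref{nu} looked at one vertex where a function is extremal, and we now look at $k+1$ vertices at once.

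\begin{prop}\label{existmetric}
For all edge lengths and every $k\geq0$, the divisor $kH$ on $\Gamma$ has rank at least $\rho_k$.
\end{prop}

\begin{proof}
Let $E\geq0$ and $|kH-E|=\emptyset$. By Theorem \ref{MZ}(b) there are an ordered set $(W,<)$ and a function $f$ with
\[
E\geq kH+\dv(f)-\nu_< .
\]
After enlarging $W$, we may assume that $f$ is linear on each edge of $G_W$. List $W$ by decreasing value of $f$, breaking ties according to $<$. Let $X$ be an initial part of this list that contains exactly $j=\min\{k+1,d\}$ points of $V$. Write $F(X)=\sum_{x\in X}F(x)$ for a divisor $F$, and let $e(X)$ be the number of edges of $G_W$ with both ends in $X$.

Each of these $e(X)$ edges contributes $0$ to $\dv(f)(X)$ and $1$ to $\nu_<(X)+|X|$. An edge $xy$ with $x\in X$ and $y\notin X$ contributes to $\dv(f)(X)$ the slope of $f$ from $y$ to $x$, a non-negative integer. It contributes to $\nu_<(X)+|X|$ only if $y<x$, and then contributes $1$. In that case $f(x)>f(y)$, because $x$ was listed first, so the slope is at least $1$. Hence
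\[
\dv(f)(X)-\nu_<(X)\geq|X|-e(X).
\]
The right-hand side is the Euler characteristic of the non-empty subgraph of $G_W$ induced on $X$. Every cycle of this subgraph lies in the subdivided complete graph on $X\cap V$, so its first Betti number is at most $\frac{(j-1)(j-2)}{2}$. Therefore
\[
\deg E\geq E(X)\geq kj+1-\frac{(j-1)(j-2)}{2}=\rho_k+1,
\]
where the last equality follows from \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmetric}]
The proof of Theorem \ref{main} used only \eqref{step} and Propositions \ref{exist} and \ref{sharp}. All three have now been established on $\Gamma$.
\end{proof}

\begin{rem}
For $1\leq k\leq d-3$ we have $kd<(k+1)(d-1)$, so Proposition \ref{sharp} on $\Gamma$ gives $\rk(kH)<T_{k+1}=\rho_k+1$. Thus $kH$ has rank exactly $\frac{k(k+3)}{2}$ for all edge lengths, as was expected in \cite[Section 6]{CP}.
\end{rem}

\end{document}
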